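\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\sub}[1]{\par\bigskip\noindent\textbf{#1.}\ }
\newcommand{\CC}{\mathbb C}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ot}{\otimes}
\newcommand{\ph}{\varphi}
\newcommand{\Rt}{\widetilde R}
\newcommand{\Qh}{\widehat Q}
\newcommand{\YN}{\operatorname{Y}(\gl_N)}
\newcommand{\YS}{\operatorname{Y}(\gl_N,\sigma)}
\newcommand{\XN}{\operatorname{X}(\gl_N,\sigma)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}

\title{\bf Traceless Tensors and\\ Skew Representations of Twisted Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
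\maketitle

\begin{abstract}
The multiplicity spaces for the restriction from $O_{N+M}$ to $O_M$ are
modules over a twisted Yangian. Nazarov realized them in tensor powers of
$\CC^N$, as the images of certain analogues $F_\Om(M)$ of the Young
symmetrizers. We give a short proof of his theorem. The isomorphism is a
coordinate projection $\rho$ of traceless tensors. One formula for a corner
of the resolvent of a Jucys--Murphy element shows that $\rho$ is an
intertwiner. The residue of the same formula shows that $F_\Om(M)$ is a
positive multiple of $\rho\rho^*$. The only representation theory used is
the classical theory of the symmetric and orthogonal groups.
\end{abstract}

\section{Skew representations of the twisted Yangian}

\noindent\textbf{1.1.}
Twisted Yangians were introduced by Olshanski \cite{O} to describe
centralizers in the enveloping algebras of the orthogonal and symplectic Lie
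algebras. We recall the definitions for the orthogonal case, in the
conventions of \cite{N2}. A systematic account is given in \cite{MNO}.

Fix integers $N\ge1$ and $M\ge0$, and put $L=N+M$. Let $e_1,\dots,e_L$ be an
orthonormal basis for the symmetric bilinear form $\langle\ ,\,\rangle$ on
$\CC^L=\CC^N\oplus\CC^M$, and let $e_{ij}$ be the matrix units.
On $\CC^N\ot\CC^N$ we have the flip $P$ and the operator
$$
Q:\ v\ot w\mapsto\langle v,w\rangle\sum_{i=1}^Ne_i\ot e_i\,.
$$
The analogous operators on $\CC^L\ot\CC^L$ are written $P$ and $\Qh$.
Subscripts will indicate the tensor factors in which an operator acts. Put
$$
R(u)=1-\frac Pu\,,\qquad
\Rt(u)=1-\frac Q{u+L-1}\,,\qquad
g(u)=\frac{u^2}{u^2-1}\,.
$$
Since $P^2=1$ and $Q^2=NQ$, we have
\begin{equation}\label{inv}
R(u)^{-1}=g(u)\,R(-u)\,,\qquad \Rt(u)^{-1}=1+\frac Q{u+M-1}\,.
\end{equation}

The \emph{Yangian} $\YN$ and the \emph{extended twisted Yangian} $\XN$ are
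generated by the coefficients of $N\times N$ matrices $T(x)$ and $S(x)$
respectively. Both matrices are power series in $x^{-1}$ with constant term
$1$. The relations are
\begin{align*}
R(x-y)\,T_1(x)\,T_2(y)&=T_2(y)\,T_1(x)\,R(x-y)\,,\\
R(x-y)\,S_1(x)\Bigl(1+\frac Q{x+y}\Bigr)S_2(y)&=
S_2(y)\Bigl(1+\frac Q{x+y}\Bigr)S_1(x)\,R(x-y)\,.
\end{align*}
The \emph{twisted Yangian} $\YS\subset\YN$ is the image of $\XN$ under the
homomorphism $\pi_N:S(x)\mapsto T(-x)^t\,T(x)$, where $t$ is the matrix
transposition.

When a matrix such as $S(x)$ acts in a module $Z$, we treat it as an operator
on $Z\ot\CC^N$, and give the last factor the label $0$. The
\emph{evaluation module} $V(z)$ is $\CC^N$, with $T(x)$ acting as
$R_{10}(x-z)$. In $V(z_1)\ot\dots\ot V(z_n)$ the matrix $T(x)$ acts as
$R_{10}(x-z_1)\cdots R_{n0}(x-z_n)$. Hence $S(x)$ acts there, via $\pi_N$, as
\begin{equation}\label{Stensor}
\Bigl(1+\frac{Q_{n0}}{x+z_n}\Bigr)\cdots\Bigl(1+\frac{Q_{10}}{x+z_1}\Bigr)\,
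R_{10}(x-z_1)\cdots R_{n0}(x-z_n)\,.
\end{equation}

\sub{1.2}
We identify a partition $\nu$ with its Young diagram, and write
$\nu'_1,\nu'_2,\dots$ for the column lengths. The box in row $i$ and column
$j$ has \emph{content} $j-i$. Put
\begin{equation}\label{f}
f_\nu(u)=\prod_{i\ge1}\frac{(u-\nu_i+i)(u+i-1)}{(u-\nu_i+i-1)(u+i)}
=\prod_{(i,j)\in\nu}g(u-j+i)\,;
\end{equation}
the second product telescopes along the rows to the first.
If $\nu'_1+\nu'_2\le L$, let $W^L_\nu$ be the irreducible $O_L$-module with
the label $\nu$, as in \cite{W}.

From now on $\mu\subset\la$ are fixed partitions with $\la'_1+\la'_2\le L$ and
$\mu'_1+\mu'_2\le M$. Let $m$ and $n$ be the numbers of boxes in $\mu$ and in
the skew diagram $\omega=\la/\mu$.

The algebra $\XN$ has an automorphism $\eta_N$ and a homomorphism $\beta_N$ to
$\operatorname{U}(\so_N)$, given by
$$
\eta_N:\ S(x)\mapsto S\bigl(-x-\tfrac N2\bigr)^{-1},\qquad
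\beta_N:\ S_{ij}(x)\mapsto\delta_{ij}+\frac{e_{ij}-e_{ji}}{x+\frac12}\,.
$$
Let $\psi_M:\XN\to\operatorname{X}(\gl_L,\sigma)$ send $S(x)$ to the upper
left $N\times N$ corner of the matrix of generators. The composition
$$
\beta_{NM}=\beta_L\circ\eta_L\circ\psi_M\circ\eta_N
$$
takes values in the $O_M$-invariants of $\operatorname{U}(\so_L)$. It
therefore makes the space $\Hom_{O_M}(W^M_\mu,W^L_\la)$ into an $\XN$-module,
denoted by $W_\omega(M)$.

\sub{1.3}
Let $\Om$ be the \emph{column tableau} of shape $\omega$: the numbers
$1,\dots,n$ run down each column in turn, starting from the left. Let $c_k$ be
the content of the box containing $k$. Take variables $t_1,\dots,t_n$ subject
to $t_i=t_j$ whenever $i$ and $j$ share a column, and put $z_i=c_i+t_i$.
For $0\le k\le n$ define an operator on $(\CC^N)^{\ot k}$ by
$$
E_k(t)=\prod_{1\le i<j\le k}^{\longrightarrow}R_{ij}(z_i-z_j)\,,
$$
the pairs being in lexicographic order. For a set $I$ of tensor factors,
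let $A_I$ be the sum of all permutations of these factors, taken with their
signs.

\begin{proposition}\label{P1}
a) The function $E_k(t)$ is regular at $t=0$. Its value $E_k$ satisfies
$E_kP_{ij}=-E_k$ whenever $i<j\le k$ share a column of $\Om$.
If all of $1,\dots,k$ are in one column, then $E_k=A_{\{1,\dots,k\}}$.

b) For $k<n$ the function $R_{k0}(c_k-u)\cdots R_{10}(c_1-u)\,E_k$ is regular
at $u=c_{k+1}$. Its value is $E_{k+1}$, once the factor $0$ is renamed $k+1$.

c) We have
$$
\Rt_{10}(u+c_1)\cdots\Rt_{k0}(u+c_k)\,E_k=
E_k\,\Rt_{k0}(u+c_k)\cdots\Rt_{10}(u+c_1)\,.
$$
\end{proposition}

These are known properties of Cherednik's fusion procedure. For completeness
we give a proof, which is a variant of that of \cite[Proposition 2.2]{NT}.

\begin{proof}
Repeated use of the Yang--Baxter equation
$$
R_{12}(u)R_{13}(u+v)R_{23}(v)=R_{23}(v)R_{13}(u+v)R_{12}(u)
$$
gives
\begin{equation}\label{YB}
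R_{k0}(z_k-u)\cdots R_{10}(z_1-u)\,E_k(t)=
E_k(t)\,R_{10}(z_1-u)\cdots R_{k0}(z_k-u)\,.
\end{equation}
At $u=z_{k+1}$ the right side is $E_{k+1}(t)$, because the lexicographic order
can be restored by interchanging factors with disjoint indices.
If $I=\{i,\dots,j\}$ lies in one column, then
\begin{equation}\label{col}
A_I\,R_{i0}(z_i-u)\cdots R_{j0}(z_j-u)=
A_I\Bigl(1-\frac{P_{i0}+\dots+P_{j0}}{z_j-u}\Bigr).
\end{equation}
This follows by induction on $j$, since $z_{j-1}=z_j+1$ and
$A_IP_{s0}P_{j0}=A_IP_{sj}P_{s0}=-A_IP_{s0}$ for $i\le s<j$.

The columns of $\Om$ cut $\{1,\dots,k\}$ into intervals $I$. We show by
induction on $k$ that $E_k(t)$ is regular at $t=0$ and is divisible on the
right by each $A_I$. If this holds for some $k<n$, then by \eqref{col} the
right side of \eqref{YB} equals
\begin{equation}\label{reg}
E_k(t)\,\prod_I^{\longrightarrow}
\Bigl(1-\frac{\sum_{i\in I}P_{i0}}{z_{\max I}-u}\Bigr).
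\end{equation}
If $k+1$ is not in the column of $I$, then $\max I$ is at the bottom of an
earlier column, so $c_{\max I}<c_{k+1}$. Otherwise $z_{\max I}-z_{k+1}=1$.
Thus \eqref{reg} is regular in $(t,u)$ at $(0,c_{k+1})$. Every factor of the
product commutes with every $A_I$, and
$A_I(1-\sum_{i\in I}P_{i,k+1})=A_{I\cup\{k+1\}}$. This completes the induction
and proves a) and b).

To get c), put $t=0$ in \eqref{YB} and transpose in the factor $0$. This turns
$P_{i0}$ into $Q_{i0}$ and reverses both products. Then replace $u$ by $1-L-u$.
\end{proof}

If $a$ is the content of any box of $\la$, and $c$ is the content of a box of
$\la$ outside the first column, then
\begin{equation}\label{ineq}
a+c+L-1\ge(1-\la'_1)+(2-\la'_2)+L-1\ge2\,.
\end{equation}
So we can define
\begin{equation}\label{F}
F_k=E_k\prod_{(i,j)}^{\longleftarrow}\Rt_{ij}(c_i+c_j)\,.
\end{equation}
Here $i<j\le k$ run through the pairs lying in different columns of $\Om$, in
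the order opposite to the lexicographic one. In the notation of \cite{N2},
$E_n=E_\Om$ and $F_n=F_\Om(M)$. Let $W_\Om(M)\subset(\CC^N)^{\ot n}$ be the
image of $F_\Om(M)$.

\sub{1.4}
Put $d_k=c_k+\frac M2-\frac12$. Our aim is to prove the following result.

\begin{theorem}\label{T}
Pull the $\XN$-module $W_\omega(M)$ back through the automorphism
$S(x)\mapsto f_\mu(x-\frac M2+\frac12)\,S(x)$.

a) The resulting action factors through $\pi_N:\XN\to\YS$.

b) The subspace $W_\Om(M)$ of $V(d_1)\ot\dots\ot V(d_n)$ is a
$\YS$-submodule. There is an $O_N$-equivariant isomorphism from the
$\YS$-module of part a) onto $W_\Om(M)$.
\end{theorem}

This theorem is due to Nazarov \cite[Theorem 3]{N2}. It is the orthogonal
counterpart of a theorem of Cherednik \cite{C} for $\gl_N$. The original proof
is in Section 5 of \cite{N3}, and rests on a separate study of the operators
$E_\Om$ and $F_\Om(M)$ in the preceding sections. That article also treats the
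symplectic groups and other standard tableaux, which we do not consider.
The same modules were studied through Sklyanin minors by Molev \cite{M1}.

Like \cite{N3}, we realize $W^L_\la$ in traceless tensors and project the last
$n$ factors to $\CC^N$. We also borrow the method by which Molev \cite{M2},
and Isaev and Molev \cite{IM}, derived fusion procedures for non-skew shapes
from the resolvents of Jucys--Murphy elements. In particular, the identity
\eqref{key} below is in substance the induction step of \cite[Lemma 3.6]{IM}.

The simplification comes from taking the $N\times N$ corner of that identity.
The corner of the resolvent has two meanings. As a series at infinity, it
describes the homomorphism $\beta_{NM}$. Its residue is the corner of the
projector that adds a box to the diagram. So a single formula,
Proposition~\ref{P3}, yields both the intertwining property of the projection
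and its image. Injectivity is checked directly. As a result we need neither
the theorem of \cite{O,MO} on generators of the centralizer, nor the
irreducibility of any Yangian module, nor a branching rule for
$O_M\subset O_L$. Nothing about $F_\Om(M)$ has to be known in advance.

\section{Projection of traceless tensors}

\noindent\textbf{2.1.}
We use three classical facts. The last two hold for orthogonal groups of
every dimension.

\smallskip
(A) \emph{Young's orthogonal form}; see for instance \cite[Section 2]{M2}.
The irreducible module $U_\nu$ of the symmetric group $\Sym_r$ has a basis of
\emph{Young vectors} $v_\Lambda$, indexed by the standard tableaux $\Lambda$
of shape $\nu$. Let $a_i$ be the content of the box of $\Lambda$ containing
$i$; these numbers determine $\Lambda$. The Jucys--Murphy element
$(1,i)+\dots+(i-1,i)$ multiplies $v_\Lambda$ by $a_i$. For $s_i=(i,i+1)$,
$$
s_i\,v_\Lambda=\delta\,v_\Lambda+\sqrt{1-\delta^2}\;v_{s_i\Lambda}\,,
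\qquad\delta=(a_{i+1}-a_i)^{-1},
$$
and $\delta^2\ne1$ exactly when $s_i\Lambda$ is standard.

\smallskip
(B) \emph{Weyl's decomposition} \cite[Section V.7]{W}. A tensor is
\emph{traceless} if its contraction by $\langle\ ,\,\rangle$ in any two
factors is zero. The traceless tensors in $(\CC^L)^{\ot r}$ form the
$O_L\times\Sym_r$-module $\bigoplus W^L_\nu\ot U_\nu$, where $\nu$ runs
through the partitions of $r$ with $\nu'_1+\nu'_2\le L$. The modules
$W^L_\nu$, taken for all $r$, are irreducible and pairwise inequivalent.
The non-zero exterior powers of $\CC^L$ are among them.

\smallskip
(C) \emph{The Pieri rule}; see \cite{We,N1}. The module $W^L_\nu\ot\CC^L$ is
the direct sum, without multiplicities, of the $W^L_\kappa$ such that
$\kappa'_1+\kappa'_2\le L$ and $\kappa$ is obtained from $\nu$ by adding or
removing one box. In particular, $W^L_\nu$ does not occur in
$(\CC^L)^{\ot r}$ when $r<|\nu|$.

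\sub{2.2}
Fix a standard tableau $\Lambda$ of shape $\la$ in which $1,\dots,m$ fill
$\mu$, and $m+k$ stands where $\Om$ has $k$. Let $a_1,\dots,a_{m+n}$ be its
contents, so that $a_{m+k}=c_k$. Let $Z_r\subset(\CC^L)^{\ot r}$ be the space
of traceless tensors on which the Jucys--Murphy elements of $\Sym_r$ act by
$a_1,\dots,a_r$. Then $Z_0=\CC$ and $Z_r\subset Z_{r-1}\ot\CC^L$.
By (A) and (B) we have $Z_r\cong W^L_\nu$, where $\nu$ is the shape filled by
$1,\dots,r$ in $\Lambda$. For the same reason
$$
W=Z_m\cap(\CC^M)^{\ot m}\cong W^M_\mu.
$$

For an $O_M$-module $Z$ write $[Z]=\Hom_{O_M}(W,Z)$, so that
$[Z\ot\CC^N]=[Z]\ot\CC^N$. An operator commuting with $O_M$ acts on these
spaces by composition, and keeps its name. For $0\le k\le n$ put
$$
H_k=[Z_{m+k}]\,.
$$
Thus $H_n$ is the space of the module $W_\omega(M)$. By (C), the module $W$
does not occur in $(\CC^M)^{\ot r}$ for $r<m$. Hence every element of $H_0$
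takes values in $(\CC^M)^{\ot m}$, and so in $W$. By Schur's lemma $H_0=\CC$,
where $1$ is the inclusion of $W$ in $Z_m$.

Let $p$ be the projection of $\CC^L$ onto $\CC^N$ along $\CC^M$, and let $p_r$
be its action in the factor $r$. Define
$$
\rho_k=p_{m+1}\cdots p_{m+k}:\ H_k\longrightarrow
H_0\ot(\CC^N)^{\ot k}=(\CC^N)^{\ot k}.
$$
The factors of the target are renumbered $1,\dots,k$. The map $\rho_k$
commutes with $O_N$, because this group commutes with $p$ and acts trivially
on $W$.

\begin{proposition}\label{P2}
The map $\rho_k$ is injective.
\end{proposition}

\begin{proof}
Let $Z_{m+k}\cong W^L_\nu$, and let $\ph\in H_k$ be non-zero. By (B), the
$\Sym_{m+k}$-module $U$ generated by $\ph$ in $[(\CC^L)^{\ot(m+k)}]$ is a copy
of $U_\nu$. In this copy $\ph$ is the Young vector of the tableau formed by
$1,\dots,m+k$ in $\Lambda$.

For $\psi\in U$ and $J\subset\{1,\dots,m+k\}$, let $\psi_J$ be the component of
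$\psi$ which has $\CC^M$ in the positions $J$ and $\CC^N$ in all others.
Choose a minimal $J$ with $\ph_J\ne0$. Contract $\ph$ in two positions
$i,j\in J$. The result is zero, and one of its components is the sum of the
contractions of $\ph_J$ and of $\ph_{J\setminus\{i,j\}}=0$. So the values of
$\ph_J$ are traceless in the positions $J$. By (B) for $O_M$, this forces
$|J|=m$. After permuting the factors, we see that the map
$$
\theta:\ U\to[(\CC^M)^{\ot m}]\ot(\CC^N)^{\ot k},\qquad
\psi\mapsto\psi_{\{1,\dots,m\}}
$$
is non-zero. This map commutes with $\Sym_m\times\Sym_k$.

All elements of $[(\CC^M)^{\ot m}]$ have traceless values, since $W$ does not
occur in lower tensor powers. By (B) this $\Sym_m$-module is $U_\mu$.
Therefore $\theta$ is non-zero on some Young vector whose tableau has
$1,\dots,m$ in $\mu$. Any two standard tableaux with this property are joined
by a chain of standard tableaux, each step being an $s_i$ with $i\ne m$.
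By (A), that Young vector lies in the $\Sym_m\times\Sym_k$-module generated by
$\ph$. Hence $\theta(\ph)\ne0$. But $\theta(\ph)$ is a component of
$p_{m+1}\cdots p_{m+k}\,\ph$.
\end{proof}

\sub{2.3}
On $(\CC^L)^{\ot r}\ot\CC^L$, with the last factor labelled $0$, consider the
operator
$$
X_r=\sum_{s=1}^r\,(P_{s0}-\Qh_{s0})\,.
$$
Up to an additive constant, it is a Jucys--Murphy element of the Brauer
algebra \cite{N1}. It represents the element
$\sum_{i,j}(e_{ji}-e_{ij})\ot e_{ij}$ of
$\so_L\ot\operatorname{End}\CC^L$, and so preserves $Z_r\ot\CC^L$.
Define the corner of its resolvent by
$$
G_r(u)=p_0\,(u-X_r)^{-1}:\ Z_r\ot\CC^N\to Z_r\ot\CC^N.
$$
It commutes with $O_M$. On $(\CC^N)^{\ot k}\ot\CC^N$ put
$$
\Phi_k(u)=R_{k0}(u-c_k)^{-1}\cdots R_{10}(u-c_1)^{-1}\,
\Rt_{10}(u+c_1)\cdots\Rt_{k0}(u+c_k)\,.
$$
Below, each operator acts as the identity in any additional tensor factors.

\begin{proposition}\label{P3}
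On $H_k\ot\CC^N$ we have
$$
\rho_k\,G_{m+k}(u)=u^{-1}f_\mu(u)\,\Phi_k(u)\,\rho_k\,.
$$
\end{proposition}

\begin{proof}
Fix $r\ge1$, and abbreviate $P=P_{r0}$, $\Qh=\Qh_{r0}$, $X=X_{r-1}$, $a=a_r$.
Then $X_r=X+P-\Qh$. By the definition of $Z_r$, the operator
$Y=\sum_{s=1}^{r-1}(P_{sr}-\Qh_{sr})$ acts on $Z_r\ot\CC^L$ as the scalar $a$.
We have $XP=PY$. We also have $\Qh X=-\Qh Y$, because
$\Qh P_{s0}=\Qh\,\Qh_{sr}$ and $\Qh\,\Qh_{s0}=\Qh P_{sr}$.
Since $\Qh P=\Qh$ and $\Qh^2=L\Qh$, it follows that on $Z_r\ot\CC^L$
$$
(u-X)\,P=(u-a)\,P\,,\qquad \Qh\,(u-X_r)=(u+a+L-1)\,\Qh\,.
$$
Hence on this subspace
$$
(u-X)\Bigl(1-\frac P{u-a}\Bigr)=u-X-P=
\Bigl(1-\frac{\Qh}{u+a+L-1}\Bigr)(u-X_r)\,.
$$
As $X_r$ preserves $Z_r\ot\CC^L$, we obtain there
\begin{equation}\label{key}
(u-X_r)^{-1}=R_{r0}(u-a)^{-1}\,(u-X)^{-1}
\Bigl(1-\frac{\Qh}{u+a+L-1}\Bigr).
\end{equation}
We use \eqref{key} in two ways, according to whether the box of $r$ is in
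$\omega$ or in $\mu$.

Let $r>m$. Restrict \eqref{key} to $Z_r\ot\CC^N$ and apply $p_rp_0$.
The operator $p_rp_0$ commutes with $P$, the operator $p_r$ commutes with $X$,
and $p_r\Qh=Q_{r0}\,p_r$ when the factor $0$ lies in $\CC^N$. Thus
\begin{equation}\label{step}
p_r\,G_r(u)=R_{r0}(u-a_r)^{-1}\,G_{r-1}(u)\,\Rt_{r0}(u+a_r)\,p_r\,.
\end{equation}

Let $r\le m$, and take $z\in W\ot\CC^N$. Then $\Qh z=0$ and $p_rz=0$. The
latter gives $p_0P(u-X)^{-1}z=P(u-X)^{-1}p_rz=0$. So by \eqref{key} and
\eqref{inv},
$$
G_r(u)\,z=g(u-a_r)\,G_{r-1}(u)\,z\,.
$$
Since $G_0(u)=u^{-1}$, it follows from \eqref{f} that $G_m(u)$ acts on
$H_0\ot\CC^N$ as the scalar $u^{-1}f_\mu(u)$. Now apply \eqref{step} for
$r=m+k,\dots,m+1$.
\end{proof}

\sub{2.4}
Give the tensor powers of $\CC^L$ their standard Hermitian inner products.
For an $O_M$-submodule $Z$ of such a power, give $[Z]$ the inner product
$(\ph,\psi)=\operatorname{tr}(\psi^*\ph)/\dim W$. The identifications of
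Subsection 2.2 are then isometric, and the passage from $Z$ to $[Z]$ respects
adjoints.

\begin{proposition}\label{P4}
The operator $\rho_n\rho_n^*$ is a positive multiple of $F_\Om(M)$.
\end{proposition}

\begin{proof}
Put $K_k=\rho_k\rho_k^*$ and $h=\la'_1-\mu'_1$. We show that $K_k$ is a
positive multiple of $F_k$ by induction on $k=h,\dots,n$.

\smallskip
\emph{The first column.} By Proposition~\ref{P1}a,
$F_h=A_{\{1,\dots,h\}}$. By (A), the tensors in $Z_{m+h}$ are skew-symmetric in
the last $h$ factors. So the image of $K_h$ lies in the $h$th exterior power
of $\CC^N$. If $h>N$, then $K_h=0=F_h$. Let $h\le N$. The exterior power is
$O_N$-irreducible, while $K_h$ is positive semidefinite and commutes with
$O_N$. Hence $K_h$ is a non-negative multiple of $F_h$.
By Proposition~\ref{P2}, it remains to see that $H_h\ne0$.

Take a non-zero skew-symmetric $v\in(\CC^N)^{\ot h}$. The map
$w\mapsto w\ot v$ on $W$ has traceless values. Under $\Sym_m\times\Sym_h$ it
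generates $U_\mu\ot\sgn$. Under $\Sym_{m+h}$ it generates the induced module,
because different cosets place $\CC^M$ in different sets of positions.
Let $Z_{m+h}\cong W^L_\nu$. By (A) the restriction of $U_\nu$ contains
$U_\mu\ot\sgn$, so the induced module contains $U_\nu$. Now (B) gives
$[W^L_\nu]\ne0$.

\smallskip
\emph{The induction step.} Let $h\le k<n$. Put $r=m+k$ and $c=c_{k+1}$, and
let $Z_r\cong W^L_\nu$. The new box is outside the first column of $\la$, so
\eqref{ineq} applies to $c$. We identify the new tensor factor with the
factor $0$.

The Casimir element $-\frac12\sum_{i<j}(e_{ij}-e_{ji})^2$ of
$\operatorname{U}(\so_L)$ acts on $(\CC^L)^{\ot r}$ as
$$
C_r=\frac{r(L-1)}2+\sum_{1\le i<j\le r}(P_{ij}-\Qh_{ij})\,.
$$
By (A) and (B), its eigenvalue on any $W^L_\kappa$ is the sum of
$a+\frac{L-1}2$ over the contents $a$ of the boxes of $\kappa$. We have
$X_r=C_{r+1}-C_r-\frac{L-1}2$. Decompose $Z_r\ot\CC^L$ by (C). Then $X_r$ acts
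as $a$ on the summand where a box of content $a$ is added, and as $1-L-a$ on
the summand where such a box is removed. Addable boxes have distinct contents,
and $1-L-a\ne c$ for a removable box by \eqref{ineq}. So $Z_{r+1}$ is the whole
$c$-eigenspace of the self-adjoint operator $X_r$ in $Z_r\ot\CC^L$. The
orthogonal projector onto it is $\Pi=\Res_{u=c}(u-X_r)^{-1}$.

The adjoint of $p_0:Z_{r+1}\to Z_r\ot\CC^N$ is the restriction of $\Pi$, and
$\rho_{k+1}=\rho_k\,p_0$. Therefore Proposition~\ref{P3} gives
\begin{equation}\label{rec}
K_{k+1}=\rho_k\,p_0\,\Pi\,\rho_k^*
=\Res_{u=c}\,\rho_k\,G_r(u)\,\rho_k^*
=\Res_{u=c}\,u^{-1}f_\mu(u)\,\Phi_k(u)\,K_k\,.
\end{equation}
By \eqref{inv}, \eqref{f} and Proposition~\ref{P1}c, the function
$u^{-1}f_\mu(u)\,\Phi_k(u)\,E_k$ equals
\begin{equation}\label{three}
\frac{f_\nu(u)}u\cdot
\Bigl(R_{k0}(c_k-u)\cdots R_{10}(c_1-u)\,E_k\Bigr)\cdot
\Bigl(\Rt_{k0}(u+c_k)\cdots\Rt_{10}(u+c_1)\Bigr).
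\end{equation}
At $u=c$ the second of these three factors is regular with the value
$E_{k+1}$, by Proposition~\ref{P1}b. The third is regular by \eqref{ineq}.
With $s=\nu'_1+1$, the first is
$$
\frac1{u+s}\,\prod_{j=1}^s\frac{u-\nu_j+j}{u-\nu_j+j-1}\,.
$$
Let the new box be in row $i$, so that $c=\nu_i+1-i$ and $c+s>0$. The $i$th
fraction has a simple pole at $u=c$ with residue $1$. At this point the
numerator and the denominator of the $j$th fraction are both negative for
$j<i$, and both positive for $j>i$. So the residue of \eqref{three} is a
positive multiple of
$$
E_{k+1}\,\Rt_{k,k+1}(c_k+c_{k+1})\cdots\Rt_{1,k+1}(c_1+c_{k+1})\,.
$$
The factors $\Rt_{j,k+1}$ with $j$ in the column of $k+1$ stand next to
$E_{k+1}$. They can be omitted, because $E_{k+1}Q_{j,k+1}=0$ by
Proposition~\ref{P1}a and the relation $PQ=Q$. Multiply on the right by the
product of the $\Rt_{ij}$ in \eqref{F}. After interchanging factors with
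disjoint indices, we get $F_{k+1}$. In view of \eqref{rec}, this completes the
induction.
\end{proof}

\sub{2.5}
It remains to read Proposition~\ref{P3} as a statement about $\XN$.

\begin{proof}[Proof of Theorem~\ref{T}]
Put $u=x-\frac M2+\frac12$, and expand all rational functions in $x^{-1}$.
The homomorphism $\eta_L\circ\psi_M\circ\eta_N$ sends the matrix $S(x)^{-1}$ to
the $N\times N$ corner of the $L\times L$ matrix $S(x-\frac M2)^{-1}$.
Via $\beta_L$, the latter matrix acts on $Z_{m+n}\ot\CC^L$ as
$(1-X_{m+n}/u)^{-1}$. So in the pulled back module, $S(x)^{-1}$ acts on
$H_n\ot\CC^N$ as
$$
u\,f_\mu(u)^{-1}\,G_{m+n}(u)\,.
$$
On the other hand, $x-d_k=u-c_k$ and $x+d_k=u+c_k+M-1$. By \eqref{Stensor} and
\eqref{inv}, in the module $V(d_1)\ot\dots\ot V(d_n)$ the matrix $S(x)^{-1}$
acts as $\Phi_n(u)$.

By Proposition~\ref{P3}, the $O_N$-equivariant map $\rho_n$ intertwines these
two actions of $S(x)^{-1}$, and hence those of $S(x)$. It is injective by
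Proposition~\ref{P2}. The kernel of $\pi_N$ acts as zero on its target, and
therefore on its source. This proves a). The image of $\rho_n$ is a submodule.
It coincides with the image of $\rho_n\rho_n^*$, which is $W_\Om(M)$ by
Proposition~\ref{P4}. This proves b).
\end{proof}

Proposition~\ref{P4} shows in addition that $F_\Om(M)$ is self-adjoint and
positive semidefinite. The operator $E_\Om$ is self-adjoint too, by \eqref{YB}
and induction. Taking adjoints in \eqref{F}, we recover the second expression
for $F_\Om(M)$ given in \cite{N2}:
$$
F_\Om(M)=\prod_{(i,j)}^{\longrightarrow}\Rt_{ij}(c_i+c_j)\cdot E_\Om\,.
$$
The conditions $\la'_j-\mu'_j\le N$ were not assumed, so the proof also covers
the case when $W_\omega(M)$ is zero. A non-zero $W_\omega(M)$ is known to be
irreducible under the joint action of $\XN$ and $O_N$; see \cite{MO} and
\cite[Subsection 2.3]{N2}. This fact was not used above. It implies that
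$\rho_n$ agrees, up to a scalar, with the isomorphism constructed in \cite{N3}.

\end{document}
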